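\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{DEF}{Definition}
\newtheorem{CON}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Circular chromatic index forced by density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simple graph with maximum degree $\Delta$, fractional chromatic index $\chi'_f$ and circular chromatic index $\chi'_c$. Then $\Delta\le\chi'_f\le\chi'_c\le\Delta+1$. Graphs with $\chi'_c=\Delta+1$ are the exceptions that any proof of the Upper Gap Conjecture has to identify, and most of those recognized so far were found by computer. Maz\'ak and Zrub\'ak (2026) conjectured that, for every even $d>4$, the graph $K_{d+1}-e$ is one of them, and verified this for $d\le12$. We prove their conjecture. More generally, we use elementary sets to show that $\chi'_c=\Delta+1$ whenever $\Delta\ge3$ and $\chi'_f>\Delta+1-\frac4{\Delta+4}$. We reach the same conclusion when a clique of $\Delta$ vertices of degree $\Delta$ lies in an overfull subgraph of order at most $\Delta+2$. Consequently, for every $\Delta\ge4$, infinitely many $(\Delta-2)$-edge-connected $\Delta$-regular graphs have $\chi'_c=\Delta+1$. Previously, $2$-connected families were known for $\Delta\in\{4,5,6\}$.
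\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Let $G$ be a graph with maximum degree $\Delta$. For a real number $r\ge2$, a {\it circular $r$-edge-coloring} of $G$ assigns to each edge a point of a circle of length $r$, so that adjacent edges are at distance at least $1$. The least $r$ for which such a coloring exists is the {\it circular chromatic index} $\chi'_c:=\chi'_c(G)$; see Zhu's survey~\cite{Zhu}. This parameter lies between the fractional chromatic index $\chi'_f$ and the chromatic index $\chi'$. Thus Vizing's theorem~\cite{Vizing} gives
\[
\Delta\le\chi'_f\le\chi'_c\le\chi'\le\Delta+1 .
\]
By Edmonds' theorem~\cite{Edmonds}, if $\chi'_f>\Delta$, then $\chi'_f$ is the largest value of $|E(H)|/m$ over all $m\ge1$ and all subgraphs $H$ with $2m+1$ vertices. Such a subgraph is {\it overfull} if $|E(H)|>m\Delta$.

The upper end of the interval $[\Delta,\Delta+1]$ is poorly understood. The Upper Gap Conjecture \cite{Afshani,KKS} predicts that, for each $\Delta$, no graph has $\chi'_c$ slightly smaller than $\Delta+1$. To prove it, one must color every graph with $r$ bounded away from $\Delta+1$, apart from the graphs with $\chi'_c=\Delta+1$. It is therefore necessary to know which graphs these are. The following results are available.

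\begin{itemize}
\item {\bf $\Delta=3$:} Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani and Zhu~\cite{Afshani} (2005) showed that $\chi'_c\le11/3$, unless $G$ contains $K_4$ with one edge subdivided.
\item {\bf $\Delta$ even:} Counting edges gives $\chi'_c(K_{\Delta+1})=\Delta+1$; see Hackmann and Kemnitz~\cite{HK} (2004).
\item {\bf $\Delta\in\{4,5,6\}$:} Maz\'ak and Zrub\'ak~\cite{MZ} (2026) listed many examples by computer. From these they built infinite families of $2$-connected regular graphs with $\chi'_c=\Delta+1$.
\end{itemize}

Maz\'ak and Zrub\'ak observed that non-regular examples were known only for specific small values of $\Delta$, and that lower bounds going beyond edge counting are hard to obtain for general $\Delta$. They proposed the following conjecture and checked it by computer for $d\in\{6,8,10,12\}$.

\begin{CON}[{\cite[Conjecture 2]{MZ}}]\label{con:MZ}
If $d>4$ is even and $G$ is $K_{d+1}$ with one edge deleted, then $\chi'_c(G)=d+1$.
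\end{CON}

For the chromatic index of multigraphs, Chen, Gao, Kim, Postle and Shan~\cite{CGKPS} proved that $\chi'=\lceil\chi'_f\rceil$ once $\chi'$ is far enough above $\Delta$. The full Goldberg--Seymour conjecture was later proved in~\cite{CJZ}. We show that, near the top of its range, the fractional chromatic index also determines the circular chromatic index.

\begin{THM}\label{THM:frac}
If $G$ is a graph with $\Delta\ge3$ and $\chi'_f>\Delta+1-\frac4{\Delta+4}$, then $\chi'_c=\Delta+1$.
\end{THM}

For $\Delta=4$ the bound is sharp, since $K_5-e$ has $\chi'_f=\chi'_c=9/2$ \cite{MZ}.

\begin{COR}\label{COR:MZ}
Conjecture~\ref{con:MZ} is true. Moreover, for even $\Delta\ge4$, every $\Delta$-regular graph on $\Delta+3$ vertices has $\chi'_c=\Delta+1$.
\end{COR}

Our second theorem applies to subgraphs that may be overfull by only one edge. For them, counting gives no more than $\chi'_c\ge\Delta+O(1/\Delta)$.

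\begin{THM}\label{THM:clique}
Let $G$ be a graph with $\Delta\ge3$, and let $X$ be a clique of $\Delta$ vertices, each of degree $\Delta$ in $G$. If $X$ lies in an overfull subgraph with at most $\Delta+2$ vertices, then $\chi'_c=\Delta+1$.
\end{THM}

Kaiser, Kr\'al' and \v{S}krekovski~\cite{KKS} suggested that an assumption on edge-connectivity might exclude the exceptional graphs. The families in~\cite{MZ} show that $2$-edge-connectivity does not suffice for $\Delta\in\{4,5,6\}$. We obtain much higher connectivity, for all $\Delta$.

\begin{COR}\label{COR:conn}
For every $\Delta\ge4$, there are infinitely many $(\Delta-2)$-edge-connected $\Delta$-regular graphs with $\chi'_c=\Delta+1$.
\end{COR}

We do not settle the Upper Gap Conjecture itself. Our results concern the exceptions to it.

One step of our argument resembles the method of~\cite{CGKPS}. There one keeps the missing colors of a vertex set pairwise disjoint while extending a Tashkinov tree through a ladder of closed segments. In our setting no tree has to be grown, because density already makes the vertex set elementary for all colors but one. We use this disjointness to arrange the edges in a ladder, each rung of which runs through the colors in order.

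Three ideas come from earlier work. The passage from circular colorings to colorings without tight cycles is due to Guichard~\cite{Guichard}. Cyclic orderings in which consecutive edges form matchings were studied by Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS}, who determined the best such orderings of complete graphs. Reducing an interval coloring modulo $\Delta$ goes back to Asratian and Kamalian~\cite{AK}.

Section 2 fixes notation and gives two basic lemmas. Section 3 describes the colorings of nearly dense graphs and of large cliques. Section 4 deduces the results stated above.

\section{Preliminaries}

\subsection{Basic definitions and notation}

We write $d(v)$ for the degree of a vertex $v$. For a vertex set $X$, we write $\partial(X)$ for the set of edges with exactly one end in $X$. A {\it $k$-edge-coloring} is a map $\varphi:E(G)\to\Z_k$ that gives adjacent edges different colors. A color is {\it missing} at $v$ if it appears on no edge at $v$. For a statement $P$, the symbol $[P]$ equals $1$ if $P$ holds and $0$ otherwise. We use without comment that $\chi'_c(H)\le\chi'_c(G)$ for every subgraph $H$ of $G$.

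\subsection{Elementary sets}

As in~\cite{CGKPS}, a vertex set is {\it elementary} if no color is missing at two of its vertices. We need the following consequence of this property, in a form that allows a color to be missing slightly more often.

\begin{LEM}\label{LEM:meet}
Let $H$ be an edge-colored graph in which the color $c$ is missing at no more than $2s+1$ vertices. Then every matching with $i$ edges meets at least $i-s$ edges of color $c$.
\end{LEM}

\begin{proof}
The matching covers $2i$ vertices, and at least $2i-2s-1$ of them are ends of edges of color $c$. Hence it meets at least $\lceil(2i-2s-1)/2\rceil=i-s$ such edges.
\end{proof}

\subsection{Timed colorings}

\begin{DEF}
A {\em timed $k$-coloring} of $G$ is a $k$-edge-coloring $\varphi$ together with a linear order $\prec$ on $E(G)$, such that $e\prec f$ whenever $e$ and $f$ are adjacent and $\varphi(f)=\varphi(e)+1$ in $\Z_k$.
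\end{DEF}

If $e\prec f$, we say that $e$ is {\it earlier} than $f$. The next lemma is one direction of Guichard's criterion~\cite{Guichard}. We include its short proof.

\begin{LEM}\label{LEM:timed}
If $k\ge3$ is an integer and $\chi'_c(G)<k$, then $G$ has a timed $k$-coloring.
\end{LEM}

\begin{proof}
Take a circular $r$-edge-coloring with $r<k$, and stretch the circle to length $k$. Adjacent edges are now at distance greater than $1$. Write the position of each edge $e$ as $\varphi(e)+\tau(e)$, where $\varphi(e)\in\Z_k$ and $0\le\tau(e)<1$. Then $\varphi$ is a $k$-edge-coloring. If $e$ and $f$ are adjacent and $\varphi(f)=\varphi(e)+1$, then $1+\tau(f)-\tau(e)>1$, so $\tau(e)<\tau(f)$. It remains to order the edges by $\tau$, breaking ties arbitrarily.
\end{proof}

\section{The structure of timed colorings}

\subsection{The ladder and its basic properties}

Throughout this subsection, $k\ge4$ and $m\ge2$ are integers, $H$ is a graph with $2m+1$ vertices and $n:=mk-1$ edges, and $(\varphi,\prec)$ is a timed $k$-coloring of $H$.

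Each color class has at most $m$ edges. So one class has $m-1$ edges and all the others have $m$. After adding a constant to all colors, we may assume that the small class has color $0$. Then $0$ is missing at three vertices, and every other color is missing at exactly one. In other words, $V(H)$ is elementary apart from the color $0$.

Let $e_{c,i}$ be the $i$th earliest edge of color $c$. We call the set of all edges with second index $i$ the $i$th {\it rung} of the {\it ladder} of $H$. The first lemma shows that the rungs follow one another, and that each runs through the colors in order.

\begin{LEM}\label{LEM:ladder}
If $f_1\prec f_2\prec\dots\prec f_n$ are the edges of $H$, then $\varphi(f_p)\equiv p\pmod k$ for every $p$.
\end{LEM}

\begin{proof}
Let $c\in\Z_k$, and consider the $i$ earliest edges of color $c+1$. An edge of color $c$ that meets one of them is earlier than the edge it meets, and hence earlier than $e_{c+1,i}$.

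If $c\ne0$, Lemma~\ref{LEM:meet} with $s=0$ gives at least $i$ such edges of color $c$. Therefore $e_{c,i}\prec e_{c+1,i}$ whenever $e_{c+1,i}$ exists. If $c=0$, the same lemma with $s=1$ gives $e_{0,i-1}\prec e_{1,i}$ for $2\le i\le m$. Together these relations give
\[
e_{1,1}\prec\dots\prec e_{k-1,1}\prec e_{0,1}\prec e_{1,2}\prec\dots\prec e_{0,m-1}\prec e_{1,m}\prec\dots\prec e_{k-1,m}.
\]
This chain contains all $n$ edges.
\end{proof}

Since $mk\equiv1\pmod n$, multiplication by $m$ is a permutation of $\Z_n$, and its inverse is multiplication by $k$. We may therefore define edges $g_t$, for all $t\in\Z$, by
\[
g_t:=f_p\quad\text{if }t\equiv mp\pmod n .
\]
The sequence $(g_t)$ has period $n$ and lists every edge once in each period.

\begin{LEM}\label{LEM:window}
For every $t$, the edges $g_t,g_{t+1},\dots,g_{t+m-1}$ form a matching.
\end{LEM}

\begin{proof}
It suffices to show that $g_t$ and $g_{t+j}$ are not adjacent for any $t$ and any $j$ with $1\le j\le m-1$. Write $g_t=f_p$ and $g_{t+j}=f_q$. Then $q-p\equiv jk\pmod n$. As $|q-p|<n$ and $0<jk<n$, we have
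\[
q-p=jk\qquad\text{or}\qquad q-p=jk-n=(j-m)k+1 .
\]
In the first case, the two edges have the same color by Lemma~\ref{LEM:ladder}. In the second case, $\varphi(f_q)=\varphi(f_p)+1$ although $q<p$. In neither case can the edges be adjacent.
\end{proof}

\begin{LEM}\label{LEM:steps}
If $v$ is an end of $g_t$, then the next term of the sequence that is incident with $v$ is $g_{t+m}$ or $g_{t+m+1}$.
\end{LEM}

\begin{proof}
For each $t$, let $u_t$ be the unique vertex not covered by $g_t,\dots,g_{t+m-1}$. By Lemma~\ref{LEM:window}, the edge $g_{t+m}$ is disjoint from $g_{t+1},\dots,g_{t+m-1}$. So its ends lie among $u_t$ and the two ends of $g_t$. Since $H$ is simple and $g_{t+m}\ne g_t$, the edge $g_{t+m}$ joins $u_t$ to one end of $g_t$.

The other end of $g_t$ is then $u_{t+1}$. The same argument, applied to $t+1$, shows that $u_{t+1}$ is an end of $g_{t+m+1}$. Finally, neither end of $g_t$ lies on any of $g_{t+1},\dots,g_{t+m-1}$.
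\end{proof}

\begin{DEF}
A {\em track} of a non-isolated vertex $v$ is an increasing enumeration $(x_i)_{i\in\Z}$ of all integers $t$ such that $v$ is an end of $g_t$.
\end{DEF}

A track is unique up to a shift of the index. By periodicity and Lemma~\ref{LEM:steps},
\begin{equation}\label{EQ:track}
x_{i+d(v)}=x_i+n\qquad\text{and}\qquad x_{i+1}-x_i\in\{m,m+1\}\qquad\text{for all }i.
\end{equation}

\begin{LEM}\label{LEM:cross}
Let $v$ and $w$ be distinct vertices of the same degree $d\ge1$, with tracks $(x_i)$ and $(y_i)$ indexed in any way. Then $y_i-x_i$ vanishes for at most one residue class of $i$ modulo $d$, and it does not take both positive and negative values.
\end{LEM}

\begin{proof}
By (\ref{EQ:track}), the integer sequence $y_i-x_i$ has period $d$, and consecutive terms differ by at most $1$. If $x_i=y_i$, then $g_{x_i}$ joins $v$ and $w$. Indices that are distinct modulo $d$ give distinct edges at $v$. As $H$ is simple, there is at most one zero in each period. A periodic integer sequence that moves by at most $1$ at each step and takes both signs has at least two zeros in each period. This proves the second assertion.
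\end{proof}

\begin{LEM}\label{LEM:three}
No vertex of $H$ has three neighbors of the same degree as itself.
\end{LEM}

\begin{proof}
Suppose that $v$ and its neighbors $w_1,w_2,w_3$ all have degree $d$. Fix a track $(x_i)$ of $v$. For $a\in\{1,2,3\}$, choose $i_a$ with $g_{x_{i_a}}=vw_a$, and index the track $(y^a_i)$ of $w_a$ so that $y^a_{i_a}=x_{i_a}$. The indices $i_1,i_2,i_3$ are distinct modulo $d$.

By Lemma~\ref{LEM:cross}, the difference $y^a_i-x_i$ is zero exactly when $i\equiv i_a\pmod d$, and it has a fixed sign for all other $i$. Two of the three signs agree, say those for $a=1$ and $a=2$. If both are positive, then
\[
y^1_{i_1}=x_{i_1}<y^2_{i_1}\qquad\text{and}\qquad y^2_{i_2}=x_{i_2}<y^1_{i_2}.
\]
If both are negative, both inequalities are reversed. In either case $y^1_i-y^2_i$ takes both signs, contrary to Lemma~\ref{LEM:cross} applied to $w_1$ and $w_2$.
\end{proof}

\subsection{The major results}

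The first result of this subsection is the basis of Theorem~\ref{THM:frac}.

\begin{THM}\label{THM:dense}
Let $k\ge4$ and $m\ge2$. Let $H$ be a graph with $2m+1$ vertices, $mk-1$ edges and maximum degree at most $k-1$. If $H\ne K_5-e$, then $\chi'_c(H)\ge k$.
\end{THM}

\begin{proof}
Suppose not. By Lemma~\ref{LEM:timed}, $H$ has a timed $k$-coloring, so the results of Section 3.1 apply. We have
\begin{equation}\label{EQ:def}
0\le\sum_{v\in V(H)}\bigl(k-1-d(v)\bigr)=(2m+1)(k-1)-2(mk-1)=k+2-(2m+1).
\end{equation}
Since $H$ is simple, $mk-1\le m(2m+1)$. As $m\ge2$, this gives $k\le2m+1$. Three cases remain.

\medskip\noindent{\bf Case 1:} $2m+1=k+2$. By (\ref{EQ:def}), $H$ is regular of degree $k-1\ge3$. This contradicts Lemma~\ref{LEM:three}.

\medskip\noindent{\bf Case 2:} $2m+1=k+1$. By (\ref{EQ:def}), some vertex has degree $k-2$. Applying (\ref{EQ:track}) to this vertex and using $k=2m$, we get
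\[
mk-1\le(k-2)(m+1)=mk-2,
\]
a contradiction.

\medskip\noindent{\bf Case 3:} $2m+1=k$. Then $H=K_k-e$, and $k\ge7$ because $H\ne K_5-e$. So $H$ has $k-2\ge5$ pairwise adjacent vertices of degree $k-1$. This again contradicts Lemma~\ref{LEM:three}.
\end{proof}

The second result is the basis of Theorem~\ref{THM:clique}. It says that, around a large clique, the colors of a timed coloring can be lifted from $\Z_k$ to $\Z$.

\begin{THM}\label{THM:lift}
Let $\Delta\ge3$ and $k=\Delta+1$. Let $(\varphi,\prec)$ be a timed $k$-coloring of a graph $G$, and let $X$ be a clique of $\Delta$ vertices, each of degree $\Delta$. Then there is an integer-valued function $h$ on the edges incident with $X$ with the following properties.
\begin{itemize}
\item[\rm(1)] $h(e)\equiv\varphi(e)\pmod k$ for every such edge $e$.
\item[\rm(2)] At each $x\in X$, the values of $h$ are $\Delta$ consecutive integers, and they increase along $\prec$.
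\end{itemize}
\end{THM}

\begin{proof}
Each $x\in X$ misses exactly one color $m_x$. For an edge $e$ at $x$, define $a_x(e)\in\{1,\dots,\Delta\}$ by $\varphi(e)\equiv m_x+a_x(e)\pmod k$. Since the coloring is timed, $a_x(e)$ is the rank of $e$, under $\prec$, among the edges at $x$. For distinct $x,y\in X$, put
\[
\alpha(x,y):=a_x(xy)-a_y(xy).
\]
Then $\alpha(y,x)=-\alpha(x,y)$ and $\alpha(x,y)\equiv m_y-m_x\pmod k$.

Every triangle in $X$ can be written in exactly one way as $T=(u,v,w)$ with $uv\prec vw\prec wu$. We always write triangles in this way. Define
\begin{align*}
\gamma(T)&:=\alpha(u,v)+\alpha(v,w)+\alpha(w,u)\\
&=\bigl(a_v(vw)-a_v(uv)\bigr)+\bigl(a_w(wu)-a_w(vw)\bigr)-\bigl(a_u(wu)-a_u(uv)\bigr).
\end{align*}
The first expression shows that $k$ divides $\gamma(T)$. In the second, each of the three differences lies between $1$ and $\Delta-1$, so $-k<\gamma(T)<2k$. Hence $\gamma(T)\in\{0,k\}$. Call $T$ {\it bad} if $\gamma(T)=k$. We show that no triangle is bad.

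For $x\in X\setminus\{u,v,w\}$, let
\[
c(T,x):=[uv\prec vx\prec vw]+[vw\prec wx\prec wu]-[uv\prec ux\prec wu].
\]
The difference of two ranks at a vertex is one more than the number of edges at that vertex lying between the two edges. Each vertex of $X$ has exactly one edge in $\partial(X)$, and the three such edges at $u,v,w$ contribute at most $2$ to $\gamma(T)$ in total. Therefore
\begin{equation}\label{EQ:gamma}
\gamma(T)\le3+\sum_{x\in X\setminus\{u,v,w\}}c(T,x).
\end{equation}

\begin{CLA}\label{CLA:K4}
Let $Q\subseteq X$ have four vertices. For a triangle $T$ in $Q$, let $x_T$ be the fourth vertex of $Q$. Then
\[
\sum_{T\subseteq Q\ \mathrm{bad}}\bigl(c(T,x_T)-1\bigr)\le0 .
\]
\end{CLA}

\begin{proof}
We may assume that some bad triangle $T=(u,v,w)$ has $c(T,x)=2$, where $x=x_T$. Then
\[
uv\prec vx\prec vw\prec wx\prec wu,
\]
and $ux$ is either the last or the first of the six edges of $Q$.

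If $ux$ is last, the other three triangles are $(u,v,x)$, $(x,v,w)$ and $(x,w,u)$. Their values of $c$ are, respectively,
\[
0+1-1,\qquad 0+0-0,\qquad 0+0-0 .
\]
If $ux$ is first, the other three triangles are $(x,u,v)$, $(x,v,w)$ and $(u,x,w)$. Their values of $c$ are, respectively,
\[
0+0-0,\qquad 0+0-0,\qquad 1+0-1 .
\]
So in both cases $c=0$ for each of the other three triangles. Also, in both cases, the antisymmetry of $\alpha$ shows that their three values of $\gamma$ add up to $\gamma(T)=k$. Thus exactly one of them is bad, and the sum in the claim is $(2-1)+(0-1)=0$.
\end{proof}

Let $B$ be the number of bad triangles. Each triangle lies in $\Delta-3$ four-element subsets of $X$. Summing (\ref{EQ:gamma}) over the bad triangles and applying Claim~\ref{CLA:K4}, we obtain
\[
(\Delta+1)B\le3B+(\Delta-3)B=\Delta B .
\]
Hence $B=0$, so $\alpha$ sums to zero around every triangle of $X$.

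Fix $x_0\in X$ and an integer $s_{x_0}\equiv m_{x_0}\pmod k$. For the other vertices $x\in X$, put $s_x:=s_{x_0}+\alpha(x_0,x)$. Then $s_x\equiv m_x\pmod k$, and $s_y-s_x=\alpha(x,y)$ for all distinct $x,y\in X$. The latter equation says that
\[
s_x+a_x(xy)=s_y+a_y(xy).
\]
So the rule $h(e):=s_x+a_x(e)$, for an edge $e$ at $x\in X$, is well defined. It satisfies (1) and (2).
\end{proof}

\begin{COR}\label{COR:ports}
In the setting of Theorem~\ref{THM:lift}, the $\Delta$ edges of $\partial(X)$ have the following properties.
\begin{itemize}
\item[\rm(1)] $|h(p)-h(p')|\le2\Delta-2$ for all $p,p'\in\partial(X)$.
\item[\rm(2)] If $p,p'\in\partial(X)$ and $h(p')-h(p)\ge\Delta-1$, then $p\prec p'$.
\item[\rm(3)] For every residue $j$ modulo $\Delta$, the number of $p\in\partial(X)$ with $h(p)\equiv j\pmod\Delta$ has the same parity as $\Delta$.
\end{itemize}
\end{COR}

\begin{proof}
Let $p$ and $p'$ be distinct, with ends $x$ and $x'$ in $X$. Then $x\ne x'$. The value $h(xx')$ differs from each of $h(p)$ and $h(p')$ by at least $1$ and at most $\Delta-1$. This gives (1). Under the hypothesis of (2), it also gives $h(p)<h(xx')<h(p')$, and hence $p\prec xx'\prec p'$.

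For (3), every vertex of $X$ has exactly one edge with $h\equiv j\pmod\Delta$. Such an edge covers two vertices of $X$ if it lies inside $X$, and one if it lies in $\partial(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{THM:frac} and~\ref{THM:clique}}

In this section $k:=\Delta+1$. By Vizing's theorem $\chi'_c\le k$, so only the lower bounds need proof.

\subsection{Proofs of Theorem~\ref{THM:frac} and Corollary~\ref{COR:MZ}}

\begin{proof}[Proof of Theorem~\ref{THM:frac}]
The hypothesis gives $\chi'_f>\Delta$. So $G$ has a subgraph $H$ with $2m+1$ vertices and $|E(H)|/m=\chi'_f$. Since $\chi'_f>3$, we have $m\ge2$. Write $|E(H)|=mk-j$. The hypothesis becomes
\begin{equation}\label{EQ:j}
\frac jm<\frac4{k+3}.
\end{equation}
If $j\le0$, then $\chi'_c\ge\chi'_f\ge k$. So assume that $j\ge1$.

The degree bound gives $2(mk-j)\le(k-1)(2m+1)$, that is, $2m\le k-1+2j$. If $j\ge2$, then
\[
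\frac jm\ge\frac{2j}{k-1+2j}\ge\frac4{k+3},
\]
contrary to (\ref{EQ:j}). Hence $j=1$. If $H$ were $K_5-e$, then $m=2$ and $k=5$, which also violates (\ref{EQ:j}). Theorem~\ref{THM:dense} now gives $\chi'_c(G)\ge\chi'_c(H)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:MZ}]
For even $d>4$, the graph $K_{d+1}-e$ has maximum degree $d$ and
\[
\chi'_f\ge\frac{\binom{d+1}2-1}{d/2}=d+1-\frac2d>d+1-\frac4{d+4}.
\]
For even $\Delta\ge4$, a $\Delta$-regular graph on $\Delta+3$ vertices has
\[
\chi'_f\ge\frac{\Delta(\Delta+3)}{\Delta+2}=\Delta+1-\frac2{\Delta+2}>\Delta+1-\frac4{\Delta+4}.
\]
Theorem~\ref{THM:frac} applies in both cases.
\end{proof}

\subsection{Proofs of Theorem~\ref{THM:clique} and Corollary~\ref{COR:conn}}

\begin{proof}[Proof of Theorem~\ref{THM:clique}]
Suppose that $\chi'_c(G)<k$. Take a timed $k$-coloring $(\varphi,\prec)$ from Lemma~\ref{LEM:timed} and a function $h$ from Theorem~\ref{THM:lift}. Let $H$ be the given overfull subgraph. It has odd order, and $V(H)\ne X$ because $K_\Delta$ has only $\Delta(\Delta-1)/2$ edges.

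\medskip\noindent{\bf Case 1:} $\Delta$ is even.

Here $V(H)=X\cup\{y\}$ for some vertex $y$. Since $|E(H)|>\Delta^2/2$, more than $\Delta/2$ edges of $\partial(X)$ end at $y$. By Corollary~\ref{COR:ports}(3), the values of $h$ on $\partial(X)$ lie in at most $\Delta/2$ residue classes modulo $\Delta$. So two edges $p,p'\in\partial(X)$ at $y$ satisfy $h(p)\equiv h(p')\pmod\Delta$.

These two edges are adjacent, so $h(p)\ne h(p')$. By Corollary~\ref{COR:ports}(1), we may assume that $h(p')=h(p)+\Delta$. Then $p\prec p'$ by Corollary~\ref{COR:ports}(2). On the other hand, $\varphi(p)=\varphi(p')+1$ in $\Z_k$, so $p'\prec p$. This is a contradiction.

\medskip\noindent{\bf Case 2:} $\Delta$ is odd.

Here $V(H)=X\cup\{y,z\}$ for some vertices $y$ and $z$. Since $|E(H)|>\Delta(\Delta+1)/2$, at least $\Delta+1$ edges of $H$ are not inside $X$. Thus $f:=yz$ is an edge, and it is adjacent to every edge of $\partial(X)$.

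By Corollary~\ref{COR:ports}(3), we can list $\partial(X)$ as $(p_i)_{i\in\Z_\Delta}$ with $h(p_i)\equiv i\pmod\Delta$. By Corollary~\ref{COR:ports}(1), each difference $h(p_{i+1})-h(p_i)$ equals $1+\Delta$, $1$ or $1-\Delta$. Let $n_0$, $n_1$ and $n_2$ be the numbers of differences of these three kinds. The differences sum to zero, so $n_2=n_0+1$.

Modulo $k$, differences of the three kinds advance the color by $0$, $1$ and $2$, respectively. The total advance is
\[
n_1+2n_2=n_0+n_1+n_2+1=k .
\]
So the colors $\varphi(p_i)$ go once around $\Z_k$ in steps of size at most $2$. None of them equals $\varphi(f)$. Hence, for some $i$,
\[
\varphi(p_i)=\varphi(f)-1,\qquad\varphi(p_{i+1})=\varphi(f)+1,\qquad h(p_i)-h(p_{i+1})=\Delta-1 .
\]
The first two equations give $p_i\prec f\prec p_{i+1}$. The third gives $p_{i+1}\prec p_i$ by Corollary~\ref{COR:ports}(2). This is a contradiction.
\end{proof}

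\begin{proof}[Proof of Corollary~\ref{COR:conn}]
We first define a graph $F$ containing a clique $X$ of $\Delta$ vertices.
\begin{itemize}
\item If $\Delta$ is even, add a vertex $y$ adjacent to $\Delta/2+1$ vertices of $X$.
\item If $\Delta$ is odd, add adjacent vertices $y$ and $z$. Join $y$ to $(\Delta-1)/2$ vertices of $X$, and join $z$ to the remaining $(\Delta+1)/2$.
\end{itemize}
In both cases $F$ is overfull with respect to $\Delta$, and $\sum_{v\in V(F)}(\Delta-d_F(v))=\Delta-2$.

Let $N\ge2\Delta$ be even. Let $R$ be a $(\Delta-1)$-regular, $(\Delta-1)$-edge-connected graph on $N$ vertices, for example a Harary graph~\cite{Harary}. The complement of $R$ has minimum degree at least $N/2$, so by Dirac's theorem it has a perfect matching. Add all but $\Delta-2$ edges of this matching to $R$. This leaves $2(\Delta-2)$ vertices of degree $\Delta-1$.

Now take two copies of $F$. Join each of these $2(\Delta-2)$ vertices by one edge to one of the copies, in such a way that all degrees become $\Delta$. The resulting graph $G$ is simple and $\Delta$-regular, and $\chi'_c(G)=\Delta+1$ by Theorem~\ref{THM:clique}.

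It remains to show that $|\partial(S)|\ge\Delta-2$ for every nonempty proper subset $S$ of $V(G)$. If $S$ splits $V(R)$, then $|\partial(S)|\ge\Delta-1$. Otherwise we may assume that $S$ avoids $V(R)$. No edge joins the two copies of $F$, so we may further assume that $S$ lies in one copy. There are three possibilities.
\begin{itemize}
\item If $S$ splits $X$, then $|\partial(S)|\ge\Delta-1$.
\item If $S$ avoids $X$, then $S$ has one or two vertices, and $|\partial(S)|\ge\Delta$.
\item If $S$ contains $X$, then $|\partial(S)|=\Delta$ for $S=X$, and $|\partial(S)|=\Delta-2$ for $S=V(F)$. For odd $\Delta$, the two remaining sets $X\cup\{y\}$ and $X\cup\{z\}$ give $\Delta+1$ and $\Delta-1$.
\end{itemize}
Thus $G$ is $(\Delta-2)$-edge-connected. Since $N$ can be arbitrarily large, there are infinitely many such graphs.
\end{proof}

\end{document}
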